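\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\Bn}{\mathbf n}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

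\title{Which lamination exact relations are stable under homogenization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every relation among material moduli that is preserved by lamination is encoded by a Jordan multialgebra. We prove that the relation is preserved by all microstructures if and only if the multialgebra is complete, that is, satisfies the 3-chain and 4-chain relations. This holds in every space dimension and for all differential constraints of constant rank. We then describe the $SO(3)$-invariant multialgebras for any number of coupled thermal, electric and elastic fields. All of them are complete, which proves Grabovsky's completeness conjecture in these contexts. In its full generality the conjecture is false: we give an explicit rotationally invariant lamination exact relation in three dimensions that is destroyed by homogenization. For planar multifield polycrystals we show that such relations exist exactly when there are at least four potentials.
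\end{abstract}

\section{Introduction}

An exact relation is a system of equations on material tensors that a composite inherits from its constituents, whatever its microstructure. The general theory \cite{G98,GMS,Milton,Gbook} finds such relations in two steps. First one determines the relations inherited by laminates, which correspond to Jordan multialgebras of symmetric matrices. Then one must decide which of them hold for all composites. Grabovsky, Milton and Sage \cite{GMS} showed that it is sufficient for the multialgebra to be \emph{complete}. This amounts to two closure properties, the 3-chain and 4-chain relations. Grabovsky \cite{G04} proved that the 3-chain relation is necessary for planar polycrystals.

In \cite{G12} Grabovsky showed that the second step cannot be omitted. He found an $SO(2)$-invariant lamination exact relation for four coupled potentials in the plane that violates the 3-chain relation. This example led to new rank-one convex functions that are not quasiconvex \cite{G18,ABGP}. The same paper constructs multialgebras that violate only the 4-chain relation, and the test of \cite{G04} says nothing about these. It leaves open the case of three potentials. It also conjectures that in three dimensions rotational invariance forces completeness. The evidence was the classification in \cite{GMS} for coupled conductivity problems, together with computations for a single elastic field. The underlying multiplication of $SO(3)$-modules was studied by Sage \cite{Sage}. More recently, laminates have been separated from general two-phase composites with only two potentials (see \cite{Bogdan} and its references). That separation is by inequalities and does not decide which equations survive homogenization.

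We settle these questions here. Theorem~\ref{th:main} shows that completeness is \emph{necessary and sufficient} for stability under homogenization. It requires no rotational symmetry, holds in all dimensions, and covers the constant rank framework of \cite{GM26}. To our knowledge the necessity of the 4-chain relation is new even for planar polycrystals. The proof starts from the weak contrast expansion of \cite{GMS}. The new step is to continue its third and fourth order terms to complex wave vectors, where a pole of the Green's operator separates one group of terms from all the others.

The criterion makes the remaining questions algebraic. Theorem~\ref{th:str} describes all $SO(3)$-invariant multialgebras under a definiteness condition and shows that they are complete. The condition holds for arbitrarily many coupled temperature, electric and elastic fields. In these contexts, therefore, laminates detect every failure of a polycrystalline exact relation (Corollary~\ref{cor:phys}). Theorem~\ref{th:2d} shows that the four potentials in Grabovsky's planar example cannot be reduced to three. Finally, Section~\ref{sec:cex} shows that without definiteness the conjecture fails, even for an open set of multiplications. Our first counterexample, (\ref{ex}), transplants the quaternionic materials of \cite{G12} to three dimensions.

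\section{General theory of exact relations}

\subsection{Lamination exact relations and Jordan multialgebras}

Let $\CT$ be a finite dimensional Euclidean space and let $d\ge2$. The differential constraints are given by subspaces $\CE_k\subset\CT$, $k\in\R^d\setminus\{0\}$. Call a function of $k$ \emph{regular} if it equals $P(k)/Q(k)$, where $P$ and $Q$ are real homogeneous polynomials of the same degree, and $Q$ is scalar with no zeros in $\R^d\setminus\{0\}$. Regular functions are even and bounded. Our standing assumption is that \emph{the orthogonal projection $\Gamma(k)$ onto $\CE_k$ is regular}.

This holds whenever $\CE_k$ is the kernel of the symbol $S(k)$ of a homogeneous differential operator of constant rank $r$. Indeed, the characteristic polynomial of $S^TS$ is then $t^{\dim\CT-r}q_k(t)$ with $q_k(0)\ne0$, and $\Gamma(k)=q_k(S^TS)/q_k(0)$. The assumption also passes to orthogonal complements and direct sums.

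A composite is a measurable function $L(x)$, $2\pi$-periodic in each variable, with values in a compact subset of the cone $\Sym^+(\CT)$ of positive definite symmetric operators. Its effective tensor is defined by $L^*\av E=\av{LE}$. Here $\av\cdot$ is the mean, and $E$ is any periodic $L^2$ field with $\widehat E(k)\in\CE_k\otimes\C$ and $\widehat{LE}(k)\perp\CE_k$ for all $k\in\mathbb Z^d\setminus\{0\}$.

\begin{definition}
A relatively closed submanifold $\M\subset\Sym^+(\CT)$ is an \textbf{exact relation} if $L^*\in\M$ for every composite with values in $\M$. It is a \textbf{lamination exact relation} if it contains the effective tensors of all simple laminates of any two of its points.
\end{definition}

Fix $L_0\in\Sym^+(\CT)$ and a unit vector $\Bn$. The function $\Gamma_{L_0}=\Gamma[\Gamma L_0\Gamma+I-\Gamma]^{-1}\Gamma$ is regular. Put $\Gamma_0=\Gamma_{L_0}(\Bn)$ and
\[
a(k)=\Gamma_{L_0}(k)-\Gamma_0,\qquad \CA=\Span\{a(k):k\ne0\},
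\]
\[
W(L)=[I-(L_0-L)\Gamma_0]^{-1}(L_0-L).
\]
A subspace $\Pi\subset\Sym(\CT)$ is a \emph{Jordan $\CA$-multialgebra} if $KAK\in\Pi$ for all $K\in\Pi$ and $A\in\CA$.

We use the following known facts (\cite{GMS}; see also \cite[Section 2.1]{G12}). The map $W$ is an analytic diffeomorphism of $\Sym^+(\CT)$ onto an open subset of $\Sym(\CT)$. It turns lamination with normal $\Bn$ into convex combination, so its image is convex. The lamination exact relations through $L_0$ are precisely the sets
\[
\M_\Pi=\{L\in\Sym^+(\CT):W(L)\in\Pi\},
\]
where $\Pi$ is a Jordan $\CA$-multialgebra. The tangent space of $\M_\Pi$ at $L_0$ is $\Pi$.

\subsection{Chains and complete Jordan multialgebras}

An \emph{$m$-chain} is a matrix
\[
K_1A_1K_2\cdots A_{m-1}K_m+K_mA_{m-1}\cdots K_2A_1K_1,\qquad K_i\in\Pi,\ A_i\in\CA.
\]
The \emph{$m$-chain relation} says that all $m$-chains lie in $\Pi$. By polarization it holds for $m=2$ in any Jordan multialgebra. We call $\Pi$ \emph{complete} if the relation holds for every $m$. Equivalently, $\Pi$ is the set of symmetric elements of the associative multialgebra it generates. The next lemma is the argument behind Cohn's theorem \cite{Cohn}; compare \cite[Section 2.2]{G12}. It is valid over $\R$ and over $\C$.

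\begin{lemma}\label{lem:cohn}
Let $m\ge3$ and suppose that $\Pi$ contains all chains of length less than $m$. Then, modulo $\Pi$, an $m$-chain is alternating in the $K_i$. It is antisymmetric in the $A_i$ if $m=3$, symmetric in the $A_i$ if $m=4$, and zero if $m\ge5$.
\end{lemma}
\begin{proof}
Reverse a segment $K_iA_i\cdots K_{i+j-1}$ with $2\le j<m$. The segment plus its reverse lies in $\Pi$, so the old and new $m$-chains add up to a shorter chain. Hence the reversal changes the sign modulo $\Pi$.

The case $j=2$ gives alternation in the $K_i$. For $m=3$, reversing the whole chain changes nothing, while it exchanges $K_1$ with $K_3$ and $A_1$ with $A_2$. This gives antisymmetry in the $A_i$. For $m\ge4$, the case $j=3$ gives symmetry in adjacent $A_i$. For $m\ge5$, the case $j=4$ permutes the $K_i$ evenly, so the chain is congruent to its negative.
\end{proof}

\subsection{$SO(d)$-invariant Jordan multialgebras}

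Suppose that $SO(d)$ acts orthogonally on $\CT$, with $R\cdot\CE_k=\CE_{Rk}$. A relation is \emph{polycrystalline} if it is invariant under rotations. As in \cite{GMS}, we may then take $L_0\in\M$ isotropic, which makes $\CA$ and $\Pi$ invariant.

Here is a short justification. The function $\tr L+\tr L^{-1}$ attains its minimum on $\M$ at some $L$. Laminate $L$ with a rotated copy $L'$ in equal proportions. Then $L^*\le(L+L')/2$ and $(L^*)^{-1}\le(L^{-1}+L'^{-1})/2$. Minimality forces equality in both bounds. So the arithmetic and harmonic means of $L$ and $L'$ agree, and $L=L'$.

For $d=3$ let $V_\ell$ be the real irreducible representation of weight $\ell$. Thus $V_0=\R$, $V_1=\R^3$, and $V_2$ consists of trace-free symmetric matrices. The conjecture in \cite[Section 2.3]{G12} concerns
\begin{equation}\label{T}
\CT=(V_0\otimes U_0)\oplus(V_1\otimes U_1)\oplus(V_2\otimes U_2),\qquad U_j=\R^{n_j},
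\end{equation}
with trivial action on the $U_j$. It asserts that if $\CA\subset\Sym(\CT)$ is a submodule isomorphic to $V_2\oplus V_4$, then every invariant Jordan $\CA$-multialgebra is complete.

\section{Stability under homogenization and completeness}

\begin{theorem}\label{th:main}
For a Jordan $\CA$-multialgebra $\Pi$ the following are equivalent.
\begin{itemize}
\item[(i)] $\M_\Pi$ is an exact relation.
\item[(ii)] $L^*\in\M_\Pi$ for all composites with values in some neighborhood of $L_0$ in $\M_\Pi$.
\item[(iii)] $\Pi$ satisfies the 3-chain and 4-chain relations.
\item[(iv)] $\Pi$ is complete.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(iv) follows from Lemma~\ref{lem:cohn}. The implication (iv)$\Rightarrow$(i) is due to \cite{GMS}, and we recall its proof below. The new statement is (ii)$\Rightarrow$(iii).

\subsection{The weak contrast expansion}

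The material of this subsection goes back to \cite{GMS}. Let $\Lambda$ be the Fourier multiplier with symbol $a(k)$ for $k\ne0$ and $0$ for $k=0$. It is bounded, real and self-adjoint on $L^2$. Put $K(x)=W(L(x))$.

For a solution $E$ of the cell problem let $P=(L_0-L)E$. Then $\widehat E(k)=\Gamma_{L_0}(k)\widehat P(k)$ for $k\neq0$. Hence $E=F+\Lambda P+\Gamma_0P$, where $F=\av E-\Gamma_0\av P$. It follows that $P=K(F+\Lambda P)$. Also $F=[I-\Gamma_0(L_0-L^*)]\av E$ is arbitrary, and $\av P=W(L^*)F$. For small $K$ we obtain
\begin{equation}\label{series}
W(L^*)=\sum_{m\ge1}\Phi_m(K),\qquad\Phi_m(K)=\av{(K\Lambda)^{m-1}K}.
\end{equation}

Suppose that $K$ takes values in $\Pi$. Expanding $K$ and $a$ in bases of $\Pi$ and $\CA$ shows that the symmetric matrix $\Phi_m(K)$ is a linear combination of chains. Let $L_t=W^{-1}(tK)$ for $0\le t\le1$. If (iv) holds, then $W(L_t^*)\in\Pi$ for small $t$, and by analyticity in $t$ also for $t=1$. This proves (i).

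Now assume (ii). Then (\ref{series}) and homogeneity give $\Phi_m(K)\in\Pi$ for every $m$ and every $\Pi$-valued trigonometric polynomial $K$. This is a polynomial identity, so it survives complexification. Take $k_1,\dots,k_m\in\mathbb Z^d$ with zero sum and no vanishing nonempty proper subsum, and put $K=\sum_jt_jK_je^{ik_j\cdot x}$ with $K_j\in\Pi$. Since $a$ is even, the coefficient of $t_1\cdots t_m$ gives
\begin{equation}\label{perm}
\sum_{\sigma\in S_m}K_{\sigma(1)}\,a(k_{\sigma(1)})\,K_{\sigma(2)}\,a(k_{\sigma(1)}+k_{\sigma(2)})\cdots K_{\sigma(m)}\in\Pi.
\end{equation}
These integer tuples are Zariski dense in the complex subspace $\{k_1+\dots+k_m=0\}$. So, modulo $\Pi\otimes\C$, (\ref{perm}) is an identity of rational functions on that subspace.

\subsection{Complex wave vectors}

From now on we view $a$ as a rational map from $\C^d$ to $\CA_\C=\CA\otimes\C$. Its denominator is denoted by $Q$.

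\begin{lemma}\label{lem:pole}
Let $F$ be a nonzero linear map from $\CA_\C$ to a finite dimensional normed space. There is a sequence $p_j\to p\ne0$ in $\C^d$ such that $Q(p_j)\ne0$ and $|F(a(p_j))|\to\infty$.
\end{lemma}
\begin{proof}
Otherwise, by homogeneity and compactness of the unit sphere, $F\circ a$ is bounded on $\{Q\ne0\}$. On each complex line through $\Bn$ it is then a bounded rational function, hence constant. Since $a(\Bn)=0$, we get $F\circ a=0$, and so $F=0$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $p\in\C^d\setminus\{0\}$ and let $f$ be a linear functional on $\CA_\C$. If $f(a(k+p)-a(k))$ vanishes as a rational function of $k$, then $f=0$.
\end{lemma}
\begin{proof}
Put $\varphi=f\circ a$. A periodic rational function of one variable is constant, so $\varphi$ is invariant under translation by $\C p$. Rescaling $p$, we may assume that $v=p+\bar p\ne0$.

For real $k\ne0$ the rational function $\varphi(k+sp+t\bar p)$ of $(s,t)$ does not depend on $s$. Call it $\psi(t)$. The choice $s=\bar t$ makes the argument real, and $\varphi$ is bounded on $\R^d\setminus\{0\}$. Thus $\psi$ is bounded on a dense subset of $\C$, and is constant.

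The derivatives of $\varphi$ along $p$ and $\bar p$ therefore both vanish, and $\varphi$ is invariant under translation by $\R v$. Hence $\varphi(k)=\varphi(k/t+v)\to\varphi(v)$ as $t\to\infty$. So $\varphi$ is constant. Since $\varphi(\Bn)=0$, we conclude that $f=0$.
\end{proof}

\subsection{Necessity of the chain relations}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $\lambda$ be a linear functional on $\Sym(\CT)$ that vanishes on $\Pi$. We show that it annihilates all 3-chains and 4-chains. All forms are extended complex multilinearly. We write $a_i=a(k_i)$ and $a_{ij}=a(k_i+k_j)$.

\emph{3-chains.} Fix $K_1,K_2,K_3\in\Pi$ and put
\[
\omega(A,B)=\lambda(K_1AK_2BK_3+K_3BK_2AK_1).
\]
Add (\ref{perm}) to its transpose and apply Lemma~\ref{lem:cohn}. The form $\omega$ is antisymmetric and $\sum_\sigma\operatorname{sgn}(\sigma)\,\omega(a_{\sigma(1)},a_{\sigma(3)})=0$. This says that $\omega(a_3,a_2-a_1)=\omega(a_1,a_2)$. With $(k_1,k_2,k_3)=(k,-k-p,p)$ it reads
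\begin{equation}\label{id3}
\omega\big(a(p),\,a(k+p)-a(k)\big)=\omega\big(a(k),a(k+p)\big).
\end{equation}

Suppose that $\omega\ne0$. Apply Lemma~\ref{lem:pole} to $F(A)=\omega(A,\cdot)$ to obtain $p_j\to p$. Along a subsequence, $F(a(p_j))/|F(a(p_j))|$ converges to a functional $f\ne0$. If $Q(k)Q(k+p)\ne0$, the right side of (\ref{id3}) stays bounded along $p_j$. Dividing by $|F(a(p_j))|$ and passing to the limit gives $f(a(k+p)-a(k))=0$. This contradicts Lemma~\ref{lem:shift}. Hence the 3-chain relation holds.

\emph{4-chains.} Lemma~\ref{lem:cohn} now applies with $m=4$. Fix $K_1,\dots,K_4\in\Pi$. The trilinear form
\[
\tau(A,B,C)=\lambda(K_1AK_2BK_3CK_4+K_4CK_3BK_2AK_1)
\]
is symmetric, and (\ref{perm}) gives
\[
\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,\tau(a_{\sigma(1)},a_{\sigma(1)\sigma(2)},a_{\sigma(4)})=0.
\]
Since $a_{12}=a_{34}$, $a_{13}=a_{24}$ and $a_{14}=a_{23}$, collecting terms yields
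\begin{equation}\label{id4}
\tau(a_{12},a_1-a_2,a_4-a_3)=\tau(a_{13},a_1-a_3,a_4-a_2)-\tau(a_{14},a_1-a_4,a_3-a_2).
\end{equation}
Take $(k_1,k_2,k_3,k_4)=(k+p,-k,q,-q-p)$. The left side becomes
\[
\tau\big(a(p),\ a(k+p)-a(k),\ a(q+p)-a(q)\big).
\]
The right side involves $a$ only at $k$, $q$, $k+p$, $q+p$, $k+q+p$ and $k-q$.

Suppose that $\tau\ne0$, and apply Lemma~\ref{lem:pole} to $F(A)=\tau(A,\cdot,\cdot)$. Along a subsequence the normalized forms $F(a(p_j))$ converge to a bilinear form $b\ne0$. For $(k,q)$ in a nonempty Zariski open set, $Q$ is nonzero at the six points above, with $p=\lim p_j$. For such $(k,q)$ the right side of (\ref{id4}) stays bounded along $p_j$. Therefore
\[
b\big(a(k+p)-a(k),\ a(q+p)-a(q)\big)=0
\]
as a rational function of $(k,q)$. Lemma~\ref{lem:shift}, applied first in $k$ and then in $q$, gives $b=0$. This contradiction completes the proof.
\end{proof}

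\section{The structure of $SO(3)$-invariant Jordan multialgebras}

\subsection{Definite spaces of multiplications}

Let $\CT$ be as in (\ref{T}). We write $K_{ij}\in\Hom(V_j,V_i)\otimes\Hom(U_j,U_i)$ for the blocks of an operator $K$. Recall that the $V_\ell$ are absolutely irreducible and that $\Hom(V_j,V_i)$ contains each of the weights $|i-j|,\dots,i+j$ once. In $\End(V_j)$ the even weights make up $\Sym(V_j)$ and the odd ones make up $\Skew(V_j)$. For $j=1,2$ let $\Sigma_j\subset\Sym(V_j)$ be the submodule of top weight $2j$.

In this section $\CA$ is the image of any equivariant linear map $V_2\oplus V_4\to\Sym(\CT)$. Then $A_{00}=0$ and $A_{01}=0$ for all $A\in\CA$. Weight 4 occurs only in the 22-block, so the weight 4 part of $\CA$ is $\Sigma_2\otimes N_2$ for some $N_2\in\Sym(U_2)$. Similarly, the 11-blocks of $\CA$ form a space $\Sigma_1\otimes N_1$ with $N_1\in\Sym(U_1)$.

\begin{definition}
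The space $\CA$ is \textbf{definite} if each of $N_1$, $N_2$ is positive definite or negative definite. There is no condition on $N_j$ if $n_j=0$.
\end{definition}

Under rotations about $\Bn$ the space $V_j$ splits into inequivalent irreducible pieces $H_0\oplus\dots\oplus H_j$. Here $H_0$ is a fixed line and $H_m$, $m\geq1$, is a plane rotating at rate $m$. Let $\pi_m$ be the projection onto $H_m$. Call an operator \emph{axial} if it commutes with these rotations. Each irreducible submodule of $\End(V_j)$ contains exactly one line of axial operators. The symmetric axial operators are the combinations of the $\pi_m$.

In $\Sym(V_2)$ the axial operator of weight 2 is $-2\pi_0-\pi_1+2\pi_2$, which up to sign is the trace-free part of the square of the rotation generator. By orthogonality to the lower weights, the axial elements of $\Sigma_1$ and $\Sigma_2$ are
\[
\zeta_1=-2\pi_0+\pi_1,\qquad\zeta_2=6\pi_0-4\pi_1+\pi_2.
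\]

By a \emph{standard context} we mean $\CT=\R^l\oplus(\R^3)^{n_1}\oplus\Sym(\R^3)^{n_2}$, for any $l,n_1,n_2\ge0$, with the following constraints. The $l$ scalar fields are uniform, like a temperature increment. The vector fields are either all curl-free or all divergence-free. The tensor fields are either all strains or all divergence-free stresses. The material tensor may couple these fields arbitrarily.

\begin{lemma}\label{lem:phys}
In a standard context, $\CA$ is definite for every isotropic $L_0$.
\end{lemma}
\begin{proof}
By Schur's lemma $L_0^{1/2}$ acts only on the factors $U_j$. So we may replace $\Gamma_{L_0}(\Bn)$ by $\Gamma'=L_0^{1/2}\Gamma_{L_0}(\Bn)L_0^{1/2}$, which is the orthogonal projection onto $L_0^{1/2}\CE_\Bn$. This operator is axial and is fixed by rotations taking $\Bn$ to $-\Bn$. It therefore has components of weights 0, 2 and 4 only. Each of the last two generates an irreducible or zero module, and $\CA$ is the sum of these modules.

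The block $\Gamma'_{11}$ is $\Bn\Bn^T\otimes I$ or $(I-\Bn\Bn^T)\otimes I$, so $N_1$ is definite. The remaining part of $\CE_\Bn$ is the sum of $H_m\otimes U_2$ and a subspace of $U_0\oplus(H_0\otimes U_2)$, where $m=1$ for strains and $m=2$ for stresses. The operator $L_0^{1/2}$ preserves this form. Hence
\[
\Gamma'_{22}=\pi_m\otimes I+\pi_0\otimes\Theta,\qquad0\le\Theta\le I.
\]
Pairing the first factor with $\zeta_2$ shows that $N_2$ is a nonzero multiple of $6\Theta-8I$ for strains and of $6\Theta+2I$ for stresses. Both are definite.
\end{proof}

\subsection{The structure theorem}

For $x\in V_i$ and $y\in V_j$ put
\[
K[x,y]=(x^T\otimes I)K_{ij}(y\otimes I)\in\Hom(U_j,U_i).
\]
Let $\CC_{jk}$ be the span of all $A[y,z]$ with $A\in\CA$, $y\in V_j$, $z\in V_k$. Note that $\CC_{jk}^T=\CC_{kj}$ and $\CC_{00}=0$. We call a subspace of $\Sym(\CT)$ \emph{full} if it has the form
\begin{equation}\label{full}
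\Sym(\CT)\cap\bigoplus_{i,j}\Hom(V_j,V_i)\otimes\CB_{ij}
\end{equation}
for subspaces $\CB_{ij}\subset\Hom(U_j,U_i)$ with $\CB_{ij}^T=\CB_{ji}$ and $\CB_{00}\subset\Sym(U_0)$. A sum of full subspaces is full.

\begin{theorem}\label{th:str}
Let $\CA$ be definite. The $SO(3)$-invariant Jordan $\CA$-multialgebras are exactly the full subspaces (\ref{full}) such that, for all $X\in\CB_{ij}$, $C\in\CC_{jk}$ and $Y\in\CB_{kl}$,
\begin{equation}\label{closure}
XCY\in\CB_{il}\ \text{ if }(i,l)\ne(0,0),\qquad XCY+(XCY)^T\in\CB_{00}\ \text{ if }i=l=0.
\end{equation}
All of them are complete.
\end{theorem}

The case $n_0=n_2=0$ is the classification for coupled conductivity problems in \cite{GMS}. Combining Theorem~\ref{th:str} with Lemma~\ref{lem:phys} and Theorem~\ref{th:main} gives the following.

\begin{corollary}\label{cor:phys}
In every standard context, all polycrystalline lamination exact relations are stable under homogenization.
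\end{corollary}

The rest of this section proves Theorem~\ref{th:str}. Let $\Pi$ be an invariant Jordan $\CA$-multialgebra. We may replace $(\Pi,\CA)$ by $(G\Pi G^T,G^{-T}\CA G^{-1})$, where $G$ is invertible and acts only on the factors $U_j$. Since the $N_j$ are defined up to nonzero scalars, we may thus assume $N_1=I$ and $N_2=I$.

\subsection{Invariance under general linear groups}

\begin{lemma}\label{lem:zeta}
Let $j\in\{1,2\}$ and $\zeta=\zeta_j$.
\begin{itemize}
\item[(a)] The $SO(3)$-module generated by $\zeta^3$ is $\Sym(V_j)$.
\item[(b)] The products $sb$ with $s\in\Sym(V_j)$ and $b\in\Sigma_j$ span $\End(V_j)$.
\item[(c)] Each irreducible submodule of $\End(V_j)$ contains a $w$ such that $w\zeta w$ has a nonzero component in $\Sigma_j$. In the submodule $\Sigma_1$ we can also arrange that $\tr(w\zeta)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) It suffices that $\zeta^3$ have a nonzero component of each even weight. For the top weight, $\tr(\zeta^3\zeta)>0$. For the others, $\tr\zeta_1^3=-6$, $\tr\zeta_2^3=90$ and $\tr[\zeta_2^3(-2\pi_0-\pi_1+2\pi_2)]=-300$.

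(b) The span is a submodule. It contains $w=(w\zeta^{-1})\zeta$ for each symmetric axial $w$, and hence all of $\Sym(V_j)$. It therefore contains all commutators $s\zeta-\zeta s$. The eigenvalues of $\zeta$ on the $H_m$ are distinct, so these commutators fill the space of skew matrices with zero diagonal blocks. That space has codimension $j\le2$ in $\Skew(V_j)$, while the irreducible summands of $\Skew(V_j)$ have dimension at least 3. So the span contains $\Skew(V_j)$.

(c) A nonzero axial $w$ in the submodule commutes with $\zeta$ and is symmetric or skew. Hence $\tr(w\zeta w\zeta)=\pm|w\zeta|^2\ne0$. In $\Sigma_1$ take instead $w=\operatorname{diag}(1,-1,0)$, in a basis where $\zeta=\operatorname{diag}(1,1,-2)$.
\end{proof}

We regard operators on $V_j\otimes U_j$ as operators on $\CT$ with a single nonzero block. For $j=1,2$ put
\[
\CJ_j=\{X\in\Sym(U_j):\Sigma_j\otimes X\subset\Pi\}.
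\]
Let $e_j$ be the orthogonal projection onto the sum of the ranges of all $X\in\CJ_j$. Also put
\[
\mathfrak g=\{D\in\End(\CT):DK+KD^T\in\Pi\text{ for all }K\in\Pi\}.
\]
This is a rotationally invariant Lie algebra. It contains $KA$ for all $K\in\Pi$ and $A\in\CA$.

\begin{lemma}\label{lem:gl}
$\End(V_j)\otimes e_j\subset\mathfrak g$ for $j=1,2$.
\end{lemma}
\begin{proof}
For every $b\in\Sigma_j$ there is $A\in\CA$ with $A_{jj}=b\otimes I$. Taking $b=\zeta_j$ and $X\in\CJ_j$ gives
\[
(\zeta_j\otimes X)A(\zeta_j\otimes X)=\zeta_j^3\otimes X^2\in\Pi.
\]
By Lemma~\ref{lem:zeta}(a), $\Sym(V_j)\otimes X^2\subset\Pi$. In particular $\CJ_j$ is a Jordan algebra. If $X_1,\dots,X_r$ is a basis of $\CJ_j$, then $e_j$ is a polynomial without constant term in $\sum X_i^2$. Thus $e_j=e_j^2\in\CJ_j$, and $\Sym(V_j)\otimes e_j\subset\Pi$.

Consequently, for $s\in\Sym(V_j)$ and $b\in\Sigma_j$, the algebra $\mathfrak g$ contains
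\[
D=(s\otimes e_j)A=sb\otimes e_j+D',
\]
where $D'$ has only blocks $jk$ with $k\ne j$. Such blocks contain no invariants. Averaging $D$ over $SO(3)$ with $s=b=\zeta_j$ therefore gives $P_j:=I\otimes e_j\in\mathfrak g$. For general $s$ and $b$ we have $[P_j,D]=D'$, so $sb\otimes e_j\in\mathfrak g$. Now apply Lemma~\ref{lem:zeta}(b).
\end{proof}

\subsection{Block decomposition}

\begin{lemma}
The subspace $\Pi$ is full.
\end{lemma}
\begin{proof}
Write $\CT=\CT_1\oplus\CT_2\oplus\CT'$ orthogonally, with $\CT_j=V_j\otimes e_jU_j$. The commuting maps $K\mapsto P_jK+KP_j$ preserve $\Pi$. Their joint eigenspaces are the six symmetric blocks of this decomposition, so $\Pi$ is the sum of its intersections with these blocks.

We use a standard fact: if the $Z_\alpha$ are inequivalent absolutely irreducible modules, every submodule of $\bigoplus Z_\alpha\otimes\R^{m_\alpha}$ has the form $\bigoplus Z_\alpha\otimes B_\alpha$ for subspaces $B_\alpha$. Together with Lemma~\ref{lem:gl}, it shows that five of the six intersections are full.
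\begin{itemize}
\item In $\Sym(\CT_j)$, apply it to the $\mathfrak{gl}(V_j)$-modules $\Sym(V_j)$ and $\Skew(V_j)$.
\item In the block coupling $\CT_1$ and $\CT_2$, apply it to the $\mathfrak{gl}(V_1)\oplus\mathfrak{gl}(V_2)$-module $\Hom(V_1,V_2)$.
\item In the block coupling $\CT_j$ and $\CT'$, the action of rotations on $\CT_j$ is generated by elements of $\mathfrak g$. So we may let rotations act on $\CT'$ alone. Apply the fact to the $\mathfrak{gl}(V_j)\oplus\mathfrak{so}(3)$-modules $\Hom(V_k,V_j)$, $k=0,1,2$.
\end{itemize}

It remains to treat $\Pi'=\Pi\cap\Sym(\CT')$, which is again an invariant Jordan $\CA$-multialgebra. We show that its blocks 22, 12 and 11 vanish. It is enough to do so on each irreducible submodule of $\Pi'$. The elements $K$ of such a submodule, of weight $\ell$, have blocks $K_{ij}=w_{ij}\otimes X_{ij}$. Here the $X_{ij}$ are fixed, and $w_{ij}$ is the image of $w\in V_\ell$ under an equivariant embedding into $\Hom(V_j,V_i)$. We set $X_{ij}=0$ if there is no such embedding. Each $X_{jj}$ is symmetric or skew, and $e_jX_{jj}=0$ for $j=1,2$. Hence
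\begin{equation}\label{kill}
X_{jj}^2\in\CJ_j\quad\Longrightarrow\quad X_{jj}^2=e_jX_{jj}^2=0\quad\Longrightarrow\quad X_{jj}=0.
\end{equation}

\emph{Block 22.} Take $A=\zeta_2\otimes I$. Then $(KAK)_{22}=w_{22}\zeta_2w_{22}\otimes X_{22}^2$. The weight 4 component of $KAK$ belongs to $\Pi$ and lies entirely in this block. By Lemma~\ref{lem:zeta}(c), $X_{22}^2\in\CJ_2$. By (\ref{kill}), $K_{22}=0$ throughout $\Pi'$.

\emph{Block 12.} Take $A\in\CA$ with $A_{11}=b\otimes I$. Since $KAK\in\Pi'$ and the blocks $K_{22}$, $A_{00}$, $A_{01}$ vanish,
\[
0=(KAK)_{22}=w_{12}^Tbw_{12}\otimes X_{12}^TX_{12}.
\]
If $w_{12}\ne0$, then $w_{12}^Tbw_{12}\ne0$ for some trace-free symmetric $b$. So $K_{12}=0$ throughout $\Pi'$.

\emph{Block 11.} Weight 2 can now occur in $\Pi'$ only in the blocks 11, 02 and 20. Take $A\in\CA$ of weight 2 with $A_{11}=\zeta_1\otimes I$. Then
\[
(KAK)_{11}=w_{11}\zeta_1w_{11}\otimes X_{11}^2,\qquad(KAK)_{02}=K_{02}A_{20}K_{02}.
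\]
We may assume $\ell\le2$. Choose $w_{11}$ as in Lemma~\ref{lem:zeta}(c). If $\ell\ne2$, then $K_{02}=0$. If $\ell=2$, then $K_{02}A_{20}$ contains the factor $\tr(w_{11}\zeta_1)=0$, because the invariant bilinear form on $V_2$ is unique up to scale. In both cases the weight 2 component of $KAK$ lies entirely in the 11-block. So $X_{11}^2\in\CJ_1$, and $X_{11}=0$ by (\ref{kill}).

Only the blocks 00, 01, 02 and their transposes remain. The modules $\Hom(V_j,V_0)\cong V_j$ are irreducible and inequivalent, so $\Pi'$ is full.
\end{proof}

\subsection{Completeness}

\begin{proof}[End of the proof of Theorem~\ref{th:str}]
We know that $\Pi$ has the form (\ref{full}), and we first derive (\ref{closure}). Regard $V_0,V_1,V_2$ as mutually orthogonal. The space $\CC_{jk}$ is spanned by matrices $C=A[y,z]$ with unit vectors $y$ and $z$. If $j=k$ we may take $y=z$, because $\CA$ has only even weights and $A[y,z]$ is then symmetric in $y,z$.

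Choose unit vectors $x\in V_i$ and $t\in V_l$ as follows. If $i=0$ let $x=1$, and otherwise require $x\perp y,z,t$. If $l=0$ let $t=1$, and otherwise require $t\perp x,y,z$. This is possible because $V_1$ and $V_2$ have dimension at least 3, and each contains at most one element of the set $\{y,z\}$. The operators
\[
K=xy^T\otimes X+yx^T\otimes X^T,\qquad K'=zt^T\otimes Y+tz^T\otimes Y^T
\]
belong to $\Pi$. We have $(x^T\otimes I)K=\alpha\,y^T\otimes X$ and $K'(t\otimes I)=\beta\,z\otimes Y$ with $\alpha,\beta\in\{1,2\}$, the value 2 occurring for a 00-block. Hence $(KAK')[x,t]=\alpha\beta XCY$.

If $i\ne0$ then $(x^T\otimes I)K'=0$, and if $l\ne0$ then $K(t\otimes I)=0$. In either case $(K'AK)[x,t]=0$. If $i=l=0$, then $(K'AK)[x,t]=\alpha\beta(XCY)^T$. Since $KAK'+K'AK\in\Pi$, we obtain (\ref{closure}).

Conversely, a full subspace is invariant. It remains to show that under (\ref{closure}) it contains all chains. Consider words
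\[
Z=X_1C_1X_2\cdots C_{m-1}X_m\in\Hom(U_l,U_i)
\]
whose letters come alternately from the spaces $\CB$ and $\CC$, with matching indices. It suffices to show that $Z\in\CB_{il}$ if $(i,l)\ne(0,0)$, and that $Z+Z^T\in\CB_{00}$ if $i=l=0$. If $i\ne0$, apply (\ref{closure}) repeatedly from the left. If $l\ne0$, apply it from the right.

For $i=l=0$ we use induction on $m$, the cases $m\le2$ being known. If $X_2$ has a nonzero index, then $X_1C_1X_2$ or $X_2C_2X_3$ can be replaced by a single letter. Otherwise $X_2\in\CB_{00}$. Since $\CC_{00}=0$, we may assume that $C_2\in\CC_{0r}$ with $r\ne0$. Then $Y=X_3C_3\cdots X_m\in\CB_{r0}$, and
\[
Z=X_1C_1\,(X_2C_2Y+Y^TC_2^TX_2)-(X_1C_1Y^T)\,C_2^TX_2.
\]
By (\ref{closure}) the two bracketed factors lie in $\CB_{00}$ and $\CB_{0r}$. So $Z$ is a difference of two words with $m=2$, and $Z+Z^T\in\CB_{00}$.
\end{proof}

\section{Case study: Planar multifield polycrystals}

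Let $d=2$ and let $E$ be the gradient of $n$ scalar potentials, so that $\CT=\R^2\otimes\R^n$. For isotropic $L_0$ we have $\Gamma_{L_0}(\Bn)=\Bn\Bn^T\otimes N$ with a constant $N>0$. After a congruence, $\CA$ consists of the matrices $b\otimes I_n$ with $b$ symmetric and trace-free.

\begin{theorem}\label{th:2d}
For $n$ coupled potentials in the plane, all polycrystalline lamination exact relations are stable under homogenization if and only if $n\le3$.
\end{theorem}
\begin{proof}
For $n\ge4$ use the incomplete multialgebra of \cite[Section 8]{G12}, extended by zeros. For $n\le3$ we must prove that every invariant multialgebra $\Pi$ is complete. Extending by zeros, we may assume $n=3$.

Complexify and decompose into $SO(2)$-weights, as in \cite[Section 3]{G12}. In suitable dual bases $\CA_\C$ is spanned by $\operatorname{diag}(I_3,0)$ and $\operatorname{diag}(0,I_3)$, and
\[
\Pi\otimes\C=\left\{\mat YX{X^T}Z:\ X\in\CL,\ Y\in\CM,\ Z\in\overline\CM\right\}
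\]
for complex subspaces $\CL\subset\C^{3\times3}$ and $\CM\subset\Sym(\C^3)$. The multialgebra condition says that
\begin{equation}\label{2d}
Y^2,\ XX^T\in\CM,\qquad X^TX\in\overline\CM,\qquad YX,\ XZ\in\CL
\end{equation}
for all such $X,Y,Z$. We claim that, for $X_i\in\CL$ and $Y_i\in\CM$,
\[
\text{(a) }X_1X_2^TX_3\in\CL,\qquad\text{(b) }Y_1Y_2Y_3Y_4+Y_4Y_3Y_2Y_1\in\CM.
\]

These claims imply completeness. By (\ref{2d}) and (a), every word that arises in the upper right block of a chain lies in $\CL$. In the upper left block, a word that contains a letter from $\CL$ reduces to $X'X''^T$ with $X',X''\in\CL$, and its symmetrization lies in $\CM$. Words in the $Y_i$ alone are handled by (b) and Lemma~\ref{lem:cohn}. (For a single multiplication, that lemma makes the 3-chain relation automatic.) The lower right block is treated in the same way.

\emph{Proof of (a).} By polarization of (\ref{2d}), the product $X_1X_2^TX_3$ is alternating modulo $\CL$. In particular $XX'^TX$ and $XX'^TX'$ lie in $\CL$ for $X,X'\in\CL$. Put $\Omega(X,X')=XX'^T-X'X^T$. Then
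\[
\Omega(X,X')^2=\big[(XX'^TX)X'^T+X'(XX'^TX)^T\big]-(XX'^TX')X^T-(X'X^TX)X'^T.
\]
Each of the three terms is the symmetrization of a product of an element of $\CL$ and an element of $\CL^T$. Hence $\Omega(X,X')^2\in\CM$.

We may assume that $X_1,X_2,X_3$ span a three-dimensional space $\CL_0$. By alternation we may replace them by any basis of $\CL_0$. Now $\Omega$ induces a linear map $\bigwedge^2\CL_0\to\Skew(\C^3)$ between three-dimensional spaces, and every element of $\bigwedge^2\CL_0$ is decomposable.

If this map has a kernel, choose the basis so that $\Omega(X_1,X_2)=0$. Then $X_1X_2^T\in\CM$, and (a) follows from (\ref{2d}). Otherwise $\CM$ contains the square of every skew matrix. These squares are the matrices $vv^T-(v^Tv)I$, $v\in\C^3$, and they span $\Sym(\C^3)$. Then $\CL$ is a left ideal of $\C^{3\times3}$, and (a) holds again.

\emph{Proof of (b).} First we show that $\Sym(\C^3)$ has no Jordan subalgebra of codimension 1. Suppose that $\{Y:\tr BY=0\}$ is one, with $B=B^T\ne0$. Then $\tr(BY^2)=\tr(BY)f(Y)$ for a linear functional $f$. Taking $Y=vv^T$ shows that $f=\tr$. Replacing $Y$ by $Y+tI$ and comparing the terms linear in $t$ gives $B=-(\tr B)I$. Hence $B=0$, a contradiction.

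By Lemma~\ref{lem:cohn} the expression in (b) is alternating modulo $\CM$. If the $Y_i$ are linearly dependent modulo $\C I$, we may therefore assume that one of them is a multiple of $I$. Then (b) follows from the 3-chain relation. Otherwise the Jordan algebra $\CM+\C I$ has dimension at least 5, so it equals $\Sym(\C^3)$. Then $\CM$ has codimension at most 1, so $\CM=\Sym(\C^3)$ and (b) holds.
\end{proof}

\section{A polycrystalline relation in 3D that is not stable under homogenization}
\label{sec:cex}

Let $E$ be the gradient of a quaternion valued potential $u:\R^3\to\Hq$. Thus $\CT=\Hq^3$ and $\CE_k=\{kh:h\in\Hq\}$. The real part of $u$ transforms as a scalar and the imaginary part as a vector. In other words, if $R$ is the rotation $v\mapsto gvg^{-1}$ given by a unit quaternion $g$, then $R\cdot E=R\,(gEg^{-1})$, with conjugation applied to each entry. As a module,
\[
\CT\cong V_1\otimes(V_0\oplus V_1)\cong V_0\oplus V_1\oplus V_1\oplus V_2.
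\]

Let $\mathcal H$ be the space of quaternionic Hermitian $3\times3$ matrices, acting on $\CT$ from the left. It is an invariant subspace of $\Sym(\CT)$. Traces and eigenvalues below are those of quaternionic matrices. The unit vector $\xi=(\mathrm i,\mathrm j,\mathrm k)^T/\sqrt3$ is fixed by all rotations. Hence $S=\{E:\xi^*E=0\}\cong\Hq^2$ is invariant. If $L\in\mathcal H$ and $L\xi=\xi$, let $\lambda_1,\lambda_2$ be the eigenvalues of $L$ on $S$.

\begin{theorem}
The five-dimensional manifold
\begin{equation}\label{ex}
\M=\{L\in\mathcal H:\ L>0,\ L\xi=\xi,\ (2\lambda_1+1)(2\lambda_2+1)=9\}
\end{equation}
is an $SO(3)$-invariant lamination exact relation. It is not an exact relation.
\end{theorem}
\begin{proof}
Take $L_0=I$. Then $\Gamma_0=\Bn\Bn^T$, and $\CA$ is the space of real symmetric trace-free $3\times3$ matrices. Let
\[
\Pi=\{K\in\mathcal H:K\xi=0,\ \tr K=0\}.
\]
This subspace is invariant. In an orthonormal basis of $S$ it is spanned by the five anticommuting involutions
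\[
\gamma_1=\mat100{-1},\quad\gamma_2=\mat0110,\quad\gamma_3,\gamma_4,\gamma_5=\mat0q{-q}0,\ \ q=\mathrm i,\mathrm j,\mathrm k.
\]

Let $P=I-\xi\xi^*$. For every real unit vector $\Bn$, the matrix $G=P\Bn\Bn^TP$ has rank one and trace $1-|\xi^*\Bn|^2=2/3$. It depends on $\Bn$, since its sum over an orthonormal basis is $P$, which has rank two. So $P\CA P$ is a nonzero subspace of $\Pi$. Since $\CA$ is irreducible of dimension 5, we get $P\CA P=\Pi$.

For $K,B\in\Pi$, both $KB+BK$ and $K^2$ are real multiples of $P$. Hence $KBK=(KB+BK)K-BK^2\in\Pi$, and $\Pi$ is a Jordan $\CA$-multialgebra. On the other hand, the 3-chain
\[
\gamma_1\gamma_2\gamma_3\gamma_4\gamma_5+\gamma_5\gamma_4\gamma_3\gamma_2\gamma_1=-2P
\]
is not in $\Pi$. By Theorem~\ref{th:main}, $\M_\Pi$ is not an exact relation.

It remains to identify $\M_\Pi$. Put $D=I-L$ and $K=W(L)$, so that $K=(I-D\Gamma_0)^{-1}D$ and $D=(I+K\Gamma_0)^{-1}K$. These operators have the same kernel, and one lies in $\mathcal H$ if and only if the other does. Suppose that they lie in $\mathcal H$ and annihilate $\xi$, and restrict them to $S$. Then $K-D=DGK$.

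If they are invertible on $S$, then $K^{-1}=D^{-1}-G$. For Hermitian $2\times2$ matrices $\tr X^{-1}=\tr X/\det X$. So $\tr K=0$ if and only if $3\tr D=2\det D$. If they are singular, each of these two equations says that $D=0$. Finally, $3(2-\lambda_1-\lambda_2)=2(1-\lambda_1)(1-\lambda_2)$ is the equation in (\ref{ex}).
\end{proof}

In this example $\CA\cong V_2$. To match the hypothesis of the conjecture exactly, adjoin one elastic strain field, keep $L_0=I$, and extend $\Pi$ by zeros. Then $n_0=n_1=n_2=2$, and the computation in Lemma~\ref{lem:phys} shows that $\CA\cong V_2\oplus V_4$. The chains of $\Pi$ are unchanged. Thus \emph{the conjecture fails even for a space $\CA$ that comes from a homogenization problem}. This context is not standard, because the whole gradient of the vector potential enters the constitutive law, and not only its symmetric part.

The discussion preceding the conjecture in \cite{G12} assumes a generic choice of $\CA$. That restriction does not rescue it. The hypothesis of our last theorem defines an open set of submodules $\CA\cong V_2\oplus V_4$, which is nonempty when $n_1\ge16$ and $n_2\ge1$.

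\begin{theorem}
If $N_1$ has at least eight positive and eight negative eigenvalues, there is an incomplete $SO(3)$-invariant Jordan $\CA$-multialgebra.
\end{theorem}
\begin{proof}
For $c\in\R^3$ let $\theta(c)$ be exterior multiplication by $c$ on $\bigwedge\R^3\cong\R^8$. Put
\[
X(c)=\mat0{\theta(c)}{\theta(c)^T}0,\qquad N=\mat0{I_8}{I_8}0.
\]
By hypothesis there is an injective map $\iota:\R^{16}\to U_1$ with $\iota^TN_1\iota=N$. The operators $K(c)=I_3\otimes\iota X(c)\iota^T$ form an invariant subspace $\Pi$ of the 11-block. Since $\theta(c)^2=0$, we have $X(c)NX(c)=0$. So $K(c)AK(c)=0$ for all $A\in\CA$, and $\Pi$ is a Jordan $\CA$-multialgebra.

For a basis $c_1,c_2,c_3$ of $\R^3$, the matrix $Z=X(c_1)NX(c_2)NX(c_3)$ is nonzero and skew. Take $A,A'\in\CA$ with 11-blocks $b\otimes N_1$ and $b'\otimes N_1$, where $bb'\ne b'b$. The 3-chain formed from $K(c_1),A,K(c_2),A',K(c_3)$ equals $(bb'-b'b)\otimes\iota Z\iota^T$, which is not in $\Pi$.
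\end{proof}

\end{document}
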